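\documentclass[12pt,a4paper]{amsart}
\usepackage{url}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathfrak}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}

\title[Sierpi\'nski's $J$-sets]{Sierpi\'nski's $J$-sets in the Cohen,
random, Sacks, Miller, and Hechler models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E35, 54D45. Secondary: 03E15, 03E17, 54D20.}
\keywords{$J$-set, $\sigma$-compact space, analytic set, productively
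Lindel\"of space, Cohen forcing, random forcing, Sacks forcing, Miller
forcing, Hechler forcing.}

\begin{document}

\begin{abstract}
A set of reals $X$ is a $J$-set if each of its uncountable subsets has
uncountable intersection with a perfect subset of $X$. Under CH the
$J$-sets are exactly the $\sigma$-compact sets. We show that this
remains true in the Cohen, random, Sacks, and Miller models, which
answers a question attributed to Sierpi\'nski in Miller's problem list.
We also show that, relative to an inaccessible cardinal, the $J$-sets
may be exactly the analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

Many classical special sets of reals come from the same recursion. Using
the Continuum Hypothesis (CH), one lists the generators of a
$\sigma$-ideal in order type $\w_1$ and picks points one at a time, so
that each generator catches only countably many of them. Luzin and
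Sierpi\'nski sets arise in this way. For any theorem with such a proof
one may ask whether its conclusion is compatible with a larger
continuum. Here we settle this for a characterization of
$\sigma$-compactness.

A set $X\subset\mathbb R$ is a \emph{$J$-set} if for every uncountable
$Y\subset X$ there is a perfect set $P\subset X$ such that $P\cap Y$ is
uncountable. By the Cantor--Bendixson theorem ``perfect'' may be replaced
with ``compact''. Accordingly, we call a topological space $X$ a
\emph{$J$-space} if each of its uncountable subsets has uncountable
intersection with some compact subset of $X$. This is a relative form of
the calibre $\w_1$ for the family of compact subsets of $X$; see
\cite{GM} for the study of this family from the point of view of the
Tukey order.

Every $\sigma$-compact space is a $J$-space. Under CH the converse holds
for sets of reals: if $X$ is not $\sigma$-compact, apply the recursion
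above to the compact subsets of $X$. The following question appears in
Miller's list \cite{Mil}, where it is attributed to Sierpi\'nski (1935).
We know of no earlier answer to it.

\begin{question}\label{q_sier}
Is it consistent with the negation of CH that every $J$-set is
$\sigma$-compact?
\end{question}

One often removes CH from a recursion by assuming only that a suitable
cardinal characteristic equals $\w_1$. The next proposition shows that no
cardinal of Cicho\'n's diagram can serve this purpose here. Its first
item is routine. As usual, $\hot b$ is the least size of a subset of
$\w^\w$ which is not bounded with respect to eventual domination, and
$\subset^*$ is inclusion modulo finite sets. See \cite{Bla} for the other
cardinal characteristics and their values in the models considered below.

\begin{proposition}\label{p_limits}
\begin{enumerate}
\item If $\hot b>\w_1$, then every analytic metrizable space is a
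$J$-space. If $\hot b=\w_1$, then every analytic metrizable $J$-space is
$\sigma$-compact.
\item If there is a strictly $\subset^*$-increasing sequence of length
$\w_2$ in $\mathcal P(\w)$, then there is a $J$-set which is not
$\sigma$-compact. In particular, the existence of such a set is
consistent with $\mathit{cof}(\mathcal N)=\w_1$.
\end{enumerate}
\end{proposition}

We therefore work in specific models, all obtained from a ground model
$V$ of CH. The \emph{Cohen model} and the \emph{random model} are the
extensions of $V$ by the Cohen algebra and by the measure algebra on
$2^\kappa$, where $\kappa\geq\w_2$ is an arbitrary cardinal. The
\emph{Sacks model} and the \emph{Miller model} are given by the countable
support iterations of length $\w_2$ of the corresponding posets, and the
\emph{Hechler model} by the finite support iteration of length $\w_2$.
Our main result answers Question~\ref{q_sier} in the affirmative.

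\begin{theorem}\label{main}
In the Cohen, random, Sacks, and Miller models every metrizable $J$-space
is $\sigma$-compact. In particular, it is consistent that every $J$-set
is $\sigma$-compact and the continuum is arbitrarily large.
\end{theorem}

By Proposition~\ref{p_limits}(2), Theorem~\ref{main} strengthens Kunen's
theorem \cite{Kun} that there are no $\w_2$-chains in
$\mathcal P(\w)/\mathit{fin}$ in the Cohen and random models. The same
proposition shows that CH in the ground model cannot simply be dropped.

The proof runs as follows. Given $X$, we pass to an intermediate model
$M$ of CH which reflects $X$, and carry out the classical recursion
there. The difficulty is that the final model contains new compact sets
$K\subset X$. To each of them we attach the set of all points of $M$
which some condition forces into $K$. This set is contained in $X$, and
for the posets above it is simple enough to have been taken into account
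by the recursion. The reflection step is standard. It was combined with
the definability of forcing by Kunen and Miller \cite{KM} in their study
of the traces of sets of reals on compact sets, and it is used in
\cite{Zdo} to describe the Hurewicz sets in the Laver model.
\medskip

\noindent For the \textbf{\emph{Cohen and random forcing}} the set
attached to $K$ is obtained by a category or a measure quantifier. These
quantifiers respect the Borel classes, and so Sierpi\'nski's
characterization extends to all levels of the Borel hierarchy.

\begin{theorem}\label{main_classes}
Let $\Gamma$ be the class $\bPi^0_\xi$ for some $1\leq\xi<\w_1$, the
class of Borel sets, or the class of analytic sets. In the Cohen and
random models the following are equivalent for $X\subset[0,1]^\w$:
\begin{enumerate}
\item $X$ is a countable union of sets in $\Gamma$;
\item for every uncountable $Y\subset X$ there is $C\in\Gamma$ such that
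$C\subset X$ and $C\cap Y$ is uncountable.
\end{enumerate}
\end{theorem}

\noindent For the \textbf{\emph{Sacks and Miller forcing}} we rely on
Zapletal's description of countable support iterations by Fubini powers
of $\sigma$-ideals \cite{Zap04,Zap08}. It yields only that the attached
set is analytic. Hence we first show that $J$-spaces are analytic, and
then use the equality $\hot b=\w_1$.
\medskip

\noindent The \textbf{\emph{Hechler forcing}} makes $\hot b$ large, so
that all analytic sets become $J$-sets. It turns out that there need not
be any others. Recall that $\w_1$ is \emph{inaccessible to reals} if
$\w_1^{L[a]}<\w_1$ for every real $a$. This holds, together with CH,
after the L\'evy collapse of an inaccessible cardinal.

\begin{theorem}\label{main_hechler}
In the Hechler model every $J$-subspace of $[0,1]^\w$ is $\bPi^1_2$. If,
in addition, $\w_1$ is inaccessible to reals in the ground model, then a
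metrizable space is a $J$-space if and only if it is analytic.
\end{theorem}

Thus on each side of the alternative in Proposition~\ref{p_limits}(1)
the class of $J$-sets can be as small as that alternative allows, while
CH fails.

These theorems also apply to products. A space is \emph{productively
Lindel\"of} if its product with every Lindel\"of space is Lindel\"of. An
argument going back to Michael \cite{Mic} shows that under CH every
productively Lindel\"of metrizable space is $\sigma$-compact; see
\cite[Problem~3.4]{Tal} and the discussion there. The same argument now
gives the following.

\begin{corollary}\label{c_lind}
Every productively Lindel\"of metrizable space is $\sigma$-compact in the
Cohen, random, Sacks, and Miller models, and in the Hechler model over a
ground model in which $\w_1$ is inaccessible to reals.
\end{corollary}

We do not know whether the two obstructions in
Proposition~\ref{p_limits} are the only ones.

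\begin{question}
Suppose that $\hot b=\w_1$ and that there are no $\w_2$-chains in
$\mathcal P(\w)/\mathit{fin}$. Is every $J$-set $\sigma$-compact?
\end{question}

\section{Proofs of Theorems~\ref{main}, \ref{main_classes}, and
\ref{main_hechler}}

Throughout, $Z=[0,1]^\w$, and $\mathcal K(Z)$ is the Polish space of
compact subsets of $Z$. A non-separable metrizable space has an
uncountable closed discrete subset and hence is not a $J$-space. So every
metrizable $J$-space embeds into $Z$. Points of Polish spaces are
identified with reals coding them, and Borel and analytic sets are
reinterpreted in larger models in the usual way. For $A\subset T\times Z$
we write $A_t=\{y:(t,y)\in A\}$ and $A^y=\{t:(t,y)\in A\}$.

\begin{definition}\label{d_reflect}
Let $W$ be a model of ZFC and let $X\in W$ be a subset of $Z$. An inner
model $M$ of $W$ \emph{reflects} $X$ if
\begin{itemize}
\item $M$ satisfies ZFC and CH, and $\w_1^M=\w_1^W$;
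\item $X\cap M\in M$; and
\item every statement of second order arithmetic with an additional
predicate, and with parameters in $M$, has the same truth value in $W$,
where the predicate stands for $X$, and in $M$, where it stands for
$X\cap M$.
\end{itemize}
\end{definition}

The next lemma is a standard closing-off argument, which we include for
the reader's convenience.

\begin{lemma}\label{l_reflect}
Let $W=V[G]$ be any of the five models above, and let $X\in W$ be a
subset of $Z$. Then $X$ is reflected by a model $M$ with
$V\subset M\subset W$ such that $W$ is a model of the same kind over the
ground model $M$.
\end{lemma}

\begin{proof}
In the Cohen and random cases call $A\in V$ \emph{small} if
$A\subset\kappa$ and $|A|\leq\w_1$. In the other cases call $A$ small if
it is an ordinal below $\w_2$. Let $\IP$ be the poset in question, and
let $\IP_A$ and $G_A$ be the restrictions of $\IP$ and $G$ to the
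coordinates in $A$. We use the following well-known facts, see
\cite{BJ,BL}. The poset $\IP$ preserves $\w_1$, and its antichains have
size at most $\w_1$. Every condition lies in $\IP_A$ for some small $A$,
and every real of $W$ lies in $V[G_A]$ for some small $A$. If $A$ is
small, then $V[G_A]$ satisfies CH and $W$ is a model of the same kind
over $V[G_A]$. Finally, if $\la A_i:i<\w_1\ra\in V$ is an increasing
sequence of small sets with union $A$, then every real of $V[G_A]$ lies
in some $V[G_{A_i}]$.

Work in $V$, and let $\dot X$ be a name for $X$. For each small $A$ fix a
set $N_A$ of $\w_1$ many $\IP_A$-names which is forced to list the reals
of $V[G_A]$. For each $\tau\in N_A$ choose a maximal antichain deciding
whether $\tau\in\dot X$. For each existential statement as in
Definition~\ref{d_reflect} with parameters from $N_A$, choose a name
$\sigma$ for a real which is forced to be a witness if there is one. Then
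choose a maximal antichain each element of which forces
$\sigma\in V[G_B]$ for a specific small set $B$. Altogether this involves
at most $\w_1$ conditions and sets $B$. Hence there is a small
$h(A)\supset A$ which contains all these sets $B$ and is such that all
these conditions lie in $\IP_{h(A)}$.

Let $\la A_i:i<\w_1\ra$ be an increasing sequence of small sets with
$h(A_i)\subset A_{i+1}$, let $A$ be its union, and put $M=V[G_A]$. The
antichains of the first kind allow us to compute $X\cap M$ from $G_A$.
Those of the second kind verify the Tarski--Vaught criterion, which gives
the last item of Definition~\ref{d_reflect}.
\end{proof}

All our upper bounds on the complexity of $J$-spaces come from the
following lemma.

\begin{lemma}\label{l_core}
Let $\Lambda$ be one of the classes $\bSigma^0_{\xi+1}$, Borel, analytic,
or $\bPi^1_2$. Suppose that $M$ reflects $X\in W$, and that
$\mathcal C\in W$ is a family of subsets of $X$ such that
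\begin{enumerate}
\item[(a)] every uncountable subset of $X$ has uncountable intersection
with some $C\in\mathcal C$;
\item[(b)] for every $C\in\mathcal C$ there is $S\in M$ such that
$M\models S\in\Lambda$ and
$$C\cap M\subset S\subset X\cap M.$$
\end{enumerate}
Then $X\in\Lambda$ in $W$, and this is witnessed by a code in $M$.
\end{lemma}

\begin{proof}
Put $X_0=X\cap M$, and suppose that $X_0\notin\Lambda$ in $M$. Working in
$M$, use CH to list all subsets of $X_0$ which belong to $\Lambda$ as
$\la S_\alpha:\alpha<\w_1\ra$. Since $\Lambda$ contains the singletons
and is closed under countable unions, we can pick recursively
$$y_\alpha\in X_0\setminus\bigcup_{\beta<\alpha}
\big(S_\beta\cup\{y_\beta\}\big).$$
The set $Y=\{y_\alpha:\alpha<\w_1\}\subset X$ is uncountable in $W$ and
meets each $S_\beta$ in a countable set. Since $Y\subset M$, it follows
from (b) that $Y$ meets each $C\in\mathcal C$ in a countable set. This
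contradicts (a).

So $X_0$ has a $\Lambda$-code $c$ in $M$. The statement that the
predicate coincides with the set coded by $c$ holds in $M$, and therefore
also in $W$.
\end{proof}

It remains to verify (b) for each of the posets. We begin with the Cohen
and random forcing. Below $\mu$ is the usual measure on $2^\w$. We need
the following classical fact. If $\Gamma$ is $\bPi^0_\xi$ or the class of
analytic sets, and $A\subset2^\w\times Z$ is in $\Gamma$, then so are the
sets
\begin{equation}\label{e_quant}
\{y:A^y\text{ is comeager in }[s]\}\quad\text{and}\quad
\{y:\mu(A^y)\geq\varepsilon\}
\end{equation}
for all $s\in2^{<\w}$ and $\varepsilon>0$; see \cite[22.22, 22.25, 29.22,
29.26]{Kec}.

\begin{lemma}\label{l_cohen}
Let $W$ be a Cohen or random extension of $M$, let $X_0\in M$ be a subset
of $Z$, and let $\Gamma$ be as in Theorem~\ref{main_classes}. If
$C\in\Gamma$ in $W$ and $C\cap M\subset X_0$, then there is $S\in M$
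which in $M$ is a countable union of sets in $\Gamma$, and which
satisfies $C\cap M\subset S\subset X_0$.
\end{lemma}

\begin{proof}
Every Borel set is $\bPi^0_\xi$ for some $\xi<\w_1^W=\w_1^M$, so we may
assume that $\Gamma$ is $\bPi^0_\xi$ or the class of analytic sets. Let
$U\subset2^\w\times Z$ be the standard universal set for $\Gamma$, coded
in $M$, and let $C=U_c$. There are a real $z\in2^\w$, Cohen (resp.
random) over $M$, and a Borel function $f$ coded in $M$ with $c=f(z)$.

The function $f$ is continuous on a Borel set $D\ni z$ coded in $M$: take
a dense $G_\delta$ set in the Cohen case, and one of the countably many
compact sets given by Luzin's theorem in the random case. In $M$, the set
$\{(t,y)\in D\times Z:(f(t),y)\in U\}$ is in $\Gamma$ relative to
$D\times Z$. Hence it is the intersection of $D\times Z$ with a set
$A\subset2^\w\times Z$ in $\Gamma$. This equality persists in $W$ by
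Shoenfield absoluteness, so $A_z=C$.

The inclusion $A_z\cap M\subset X_0$ holds in $M[z]$. So it is forced by
a condition $B\ni z$, which we may take to be a compact set. Replacing
$A$ with $A\cap(B\times Z)$, we may assume that every condition forces
$A_{\dot z}\cap M\subset X_0$. Define in $M$
$$S=\{y\in Z:A^y\text{ is non-meager (resp. non-null)}\}.$$
This is a countable union of sets of the form (\ref{e_quant}).

For $y\in M$ there are Borel sets $B_0\subset A^y\subset B_1$ coded in
$M$ whose difference is meager (resp. null), and both inclusions persist
in generic extensions. Therefore $y\in S$ if and only if some condition
forces $y\in A_{\dot z}$. It follows that $C\cap M\subset S\subset X_0$.
\end{proof}

Next let $\IP$ be the countable support iteration of length $\w_2$ of the
Sacks or the Miller forcing. In the first case let $R=2^\w$ and let $I$
be the ideal of countable sets. In the second let $R=\w^\w$ and let $I$
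be the $\sigma$-ideal generated by the compact sets. Let $\dot g$ be the
name for the sequence of generic reals, an element of $R^{\w_2}$.

For a countable $u\subset\w_2$ let $I^u$ be the Fubini power of $I$. That
is, a set $B\subset R^u$ is in $I^u$ if the first player has a winning
strategy in the following game. The rounds are indexed by the elements of
$u$ in increasing order. In each round the first player chooses a set in
$I$, and the second chooses a point of $R$ outside it. The first player
wins if the resulting sequence is not in $B$.

We use three facts from Zapletal's analysis of iterations of ideals which
are $\bPi^1_1$ on $\bSigma^1_1$, a class containing both ideals above; see
\cite[Chapter~3]{Zap04} and \cite[Section~5.1]{Zap08}. For these ideals
the facts are theorems of ZFC.
\begin{enumerate}
\item[(Z1)] If $A\subset R^u\times Z$ is Borel, then
$\{y:A^y\notin I^u\}$ is analytic.
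\item[(Z2)] A Borel set $B\subset R^u$ is not in $I^u$ if and only if
some condition forces $\dot g\uhr u\in B$.
\item[(Z3)] For every $p\in\IP$ and every name $\dot x$ for a point of a
Polish space there are a countable $u\subset\w_2$, a Borel set
$B\subset R^u$ not in $I^u$, and a Borel function $f$ on $B$ such that
the following is forced: if $\dot g\uhr u\in B$, then $p$ is in the
generic filter and $\dot x=f(\dot g\uhr u)$.
\end{enumerate}

\begin{lemma}\label{l_sacks}
Let $W=M[g]$ be the Sacks or the Miller model over $M$, and let
$X_0\in M$ be a subset of $Z$. If $K\in W$ is a compact subset of $Z$ and
$K\cap M\subset X_0$, then there is $S\in M$ which is analytic in $M$ and
satisfies $K\cap M\subset S\subset X_0$.
\end{lemma}

\begin{proof}
Choose a name $\dot K$ for $K$ such that every condition forces
$\dot K\in\mathcal K(Z)$ and $\dot K\cap M\subset X_0$. This is possible
because we may let $\dot K$ be empty whenever these statements fail. By
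(Z2), (Z3), and genericity, $M$ contains a countable set $u$, a Borel set
$B\subset R^u$, and a Borel function $f:B\to\mathcal K(Z)$ such that
$g\uhr u\in B$ and the implication
$$\dot g\uhr u\in B\ \Longrightarrow\ \dot K=f(\dot g\uhr u)$$
is forced. In $M$ put
$$A=\{(t,y):t\in B,\ y\in f(t)\},\qquad S=\{y:A^y\notin I^u\}.$$
The set $A$ is Borel, so $S$ is analytic by (Z1).

If $y\in S$, then by (Z2) some condition forces $\dot g\uhr u\in A^y$.
This condition forces $y\in\dot K$, and hence $y\in X_0$. If
$y\in K\cap M$, then $g\uhr u\in A^y$. This is forced by some condition,
and so $y\in S$ by (Z2).
\end{proof}

Finally, let $\IH_\gamma$ be the finite support iteration of length
$\gamma$ of the Hechler forcing, and let $\dot g$ be the name for its
sequence of generic reals. By a \emph{model} we now mean a transitive
model of a fixed, sufficiently large finite fragment of ZFC. The
following are standard properties of iterations of Suslin ccc posets; see
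\cite{JS} and \cite[Section~3.6]{BJ}.
\begin{enumerate}
\item[(H1)] If $N\subset N'$ are models and $\gamma\in N$, then
$\IH_\gamma^N$ is canonically a subposet of $\IH_\gamma^{N'}$, and its
maximal antichains lying in $N$ remain maximal antichains in
$\IH_\gamma^{N'}$. In particular, a sequence generic over $N'$ is generic
over $N$.
\item[(H2)] For $u\subset\gamma$, the iteration restricted to $u$ is a
complete subposet of $\IH_\gamma$, isomorphic to
$\IH_{\mathrm{otp}(u)}$, and its generic sequence is $\dot g\uhr u$. For
every $\IH_\gamma$-name $\dot x$ for a point of a Polish space there are
a countable $u$ and a Borel function $f$ such that
$\dot x=f(\dot g\uhr u)$ is forced.
\end{enumerate}

For a countable $\gamma$, call a Borel set $B\subset(\w^\w)^\gamma$
\emph{positive} if some condition in $\IH_\gamma$ forces $\dot g\in B$.
This property is absolute between models $N\subset N'$, provided that $N$
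contains a code for $B$ and an enumeration of $\gamma$. Indeed, by (H1) a
condition witnessing positivity in $N$ also witnesses it in $N'$.
Conversely, a sequence in $B$ which is generic over $N'$ is generic over
$N$, so some condition of $N$ forces $\dot g\in B$ over $N$.

\begin{lemma}\label{l_hechler}
Let $W$ be the Hechler model over $M$, and let $X_0\in M$ be a subset of
$Z$. If $K\in W$ is a compact subset of $Z$ and $K\cap M\subset X_0$,
then there is $S\in M$ which is $\bPi^1_2$ in $M$ and satisfies
$K\cap M\subset S\subset X_0$.
\end{lemma}

\begin{proof}
As before, take a name $\dot K$ for $K$ such that
$\dot K\in\mathcal K(Z)$ and $\dot K\cap M\subset X_0$ are forced. Let
$u$ and $f$ be given by (H2), and identify $u$ with its order type
$\gamma$. In $M$ put
$$A=\{(t,y):y\in f(t)\},\qquad S=\{y:A^y\text{ is positive}\}.$$
By (H2), $y\in S$ if and only if some condition forces $y\in\dot K$.
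Hence $K\cap M\subset S\subset X_0$.

By the absoluteness of positivity, $y\in S$ if and only if $A^y$ is
positive in every countable model containing $y$, a fixed code for $A$,
and a fixed enumeration of $\gamma$. This is a $\bPi^1_2$ property of
$y$.
\end{proof}

For $\bPi^1_2$ sets the last lemma can be improved. The proof uses
Solovay's observation that generic filters over $L[a]$ form a Borel set
when there are only countably many dense sets to meet.

\begin{lemma}\label{l_solovay}
Let $W$ be the Hechler model over $M$, and suppose that $\w_1$ is
inaccessible to reals in $M$. Let $X\subset Z$ be a $\bPi^1_2$ set in $W$
with a code in $M$. Then for every compact $K\subset X$ in $W$ there is
an analytic set $S$ coded in $M$ such that $K\subset S\subset X$ in $W$.
\end{lemma}

\begin{proof}
By (H2), $K=f(h)$, where $f$ is a Borel function coded in $M$ and $h$ is
$\IH_\gamma$-generic over $M$ for some countable $\gamma$. Let $a\in M$
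be a real coding $f$, $\gamma$, and the definition of $X$. Put
$Q=\IH_\gamma^{L[a]}$. By (H1), $h$ is $Q$-generic over $L[a]$.

The statement $f(h)\subset X$ is $\Pi^1_2$ in $a$ and $h$. By Shoenfield
absoluteness it holds in $L[a][h]$. So some $q\in Q$ in the filter
corresponding to $h$ forces $f(\dot g)\subset X$ over $L[a]$, where $X$
is interpreted by its definition.

Since $\w_1^M$ is inaccessible in $L[a]$, both $Q$ and
$\mathcal P(Q)\cap L[a]$ are countable in $M$. Thus the set $\mathcal G$
of all filters $H\subset Q$ which are generic over $L[a]$ and contain $q$
is a Borel subset of $\mathcal P(Q)$ coded in $M$. The map
$H\mapsto f(\dot g[H])$ on $\mathcal G$ is Borel and is coded in $M$ as
well. Hence
$$S=\{y:\exists H\in\mathcal G\ \ y\in f(\dot g[H])\}$$
is an analytic set coded in $M$. In $W$ it contains $K$. Moreover, for
every $H\in\mathcal G$ in $W$ the inclusion $f(\dot g[H])\subset X$ holds
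in $L[a][H]$, and hence in $W$ by Shoenfield absoluteness. So
$S\subset X$.
\end{proof}

We can now prove the results stated in the introduction. The argument
for the second item of Proposition~\ref{p_limits} includes a special case
of Todorcevic's theorem \cite{Tod} on the Tukey types of analytic
$P$-ideals.
\medskip

\noindent\textit{Proof of Proposition~\ref{p_limits}.} \
(1) Suppose that $\hot b>\w_1$, that $X$ is a continuous image of
$\w^\w$, and that $Y\subset X$ has size $\w_1$. Choose one preimage for
each point of $Y$. These preimages lie in a $\sigma$-compact set, so
uncountably many of them lie in one compact set. Its image is a compact
subset of $X$ containing uncountably many points of $Y$.

If $\hot b=\w_1$, there is an unbounded sequence of length $\w_1$ in
$\w^\w$ which is increasing with respect to eventual domination. All its
uncountable subsets are unbounded, so $\w^\w$ is not a $J$-space. By
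Hurewicz's theorem \cite[21.18]{Kec}, an analytic space which is not
$\sigma$-compact contains a closed copy of $\w^\w$. It remains to note
that closed subspaces of $J$-spaces are $J$-spaces.

(2) By (1) we may assume that $\hot b=\w_1$. Let
$\la a_\alpha:\alpha<\w_2\ra$ be strictly $\subset^*$-increasing, and put
$$X=\{x\subset\w:\exists\alpha<\w_2\ (x\subset^*a_\alpha)\}.$$
We view $X$ as a subset of the Cantor set. Any $\w_1$ points of $X$ lie
in a single set $\{x:x\subset^*a_\alpha\}$, which is a $\sigma$-compact
subset of $X$. So $X$ is a $J$-set.

Suppose that $X$ is $\sigma$-compact. Then it is an analytic $P$-ideal.
By Solecki's theorem \cite{Sol} there is a lower semicontinuous
submeasure $\varphi$ on $\w$ such that
$X=\{x:\lim_k\varphi(x\setminus k)=0\}$. Every element of $X$ is almost
contained in each of the sets $C_n=\{m:\varphi(\{m\})\leq2^{-n}\}$. Since
$X$ has no $\subset^*$-largest element, $C_n\notin X$. Choose
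$\delta_n\in(0,2^{-n}]$ such that $\varphi(C_n\setminus k)>\delta_n$ for
all $k$. Let $F_{n,k}$ be a minimal finite subset of $C_n\setminus k$
with $\varphi(F_{n,k})>\delta_n$. By minimality,
$\varphi(F_{n,k})\leq2^{1-n}$.

For a strictly increasing $f\in\w^\w$ put $x_f=\bigcup_nF_{n,f(n)}$. Then
$x_f\in X$. If $x_f\subset^*a_\alpha$, then
$\varphi(a_\alpha\setminus f(n))>\delta_n$ for all but finitely many $n$.
So $f$ is eventually dominated by the function
$$n\mapsto\min\{k:\varphi(a_\alpha\setminus k)\leq\delta_n\}.$$
Any $\w_1$ of the sets $x_f$ are almost contained in a single
$a_\alpha$. Hence $\hot b>\w_1$, a contradiction.

For the last assertion, start with a model of $\hot b=\w_2$, which has a
sequence as in (2), and iterate the amoeba forcing $\w_1$ times with
finite supports. This forces $\mathit{cof}(\mathcal N)=\w_1$, and it
preserves both $\w_2$ and the sequence.
\hfill $\Box$
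\medskip

\noindent\textit{Proof of Theorem~\ref{main_classes}.} \
The implication from (1) to (2) is trivial. Assume (2), and let $M$ be
given by Lemma~\ref{l_reflect}. Let $\mathcal C$ be the family of all
subsets of $X$ which belong to $\Gamma$, and let $\Lambda$ be the class
of countable unions of sets in $\Gamma$. Condition (a) of
Lemma~\ref{l_core} is our assumption. Condition (b) follows from
Lemma~\ref{l_cohen} with $X_0=X\cap M$. Hence $X\in\Lambda$.
\hfill $\Box$
\medskip

\noindent\textit{Proof of Theorem~\ref{main}.} \
Let $X\subset Z$ be a $J$-space. In the Cohen and random models $X$ is
$\sigma$-compact by Theorem~\ref{main_classes} with $\Gamma=\bPi^0_1$.

In the Sacks and Miller models take $M$ from Lemma~\ref{l_reflect}, and
let $\mathcal C$ be the family of compact subsets of $X$. By
Lemmas~\ref{l_sacks} and \ref{l_core}, $X$ is analytic. In both models
$\hot b=\w_1$, so $X$ is $\sigma$-compact by
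Proposition~\ref{p_limits}(1).
\hfill $\Box$
\medskip

\noindent\textit{Proof of Theorem~\ref{main_hechler}.} \
Let $X\subset Z$ be a $J$-space, let $M$ be given by
Lemma~\ref{l_reflect}, and let $\mathcal C$ be the family of compact
subsets of $X$. By Lemmas~\ref{l_hechler} and \ref{l_core}, $X$ is
$\bPi^1_2$ with a code in $M$.

Now suppose that $\w_1$ is inaccessible to reals in $V$. Then the same
holds in $M$. Indeed, by (H2) and (H1) every real $a\in M$ lies in a
model $L[b][h]$, where $b\in V$ is a real and $h$ is generic over $L[b]$
for a poset which is ccc in $L[b]$. Therefore
$\w_1^{L[a]}\leq\w_1^{L[b]}<\w_1$.

For $K\in\mathcal C$ let $S$ be given by Lemma~\ref{l_solovay}. By
analytic absoluteness, $S\cap M$ is the analytic set of $M$ with the same
code, and $K\cap M\subset S\cap M\subset X\cap M$. A second application
of Lemma~\ref{l_core} shows that $X$ is analytic.

Conversely, $\hot b=\w_2$ in the Hechler model, so every analytic
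metrizable space is a $J$-space by Proposition~\ref{p_limits}(1).
\hfill $\Box$
\medskip

\noindent\textit{Proof of Corollary~\ref{c_lind}.} \
Let $X$ be productively Lindel\"of and metrizable. It is separable, so we
may assume that $X\subset Z$. We first show, following \cite{Mic}, that
$X$ is a $J$-space. Otherwise some uncountable $Y\subset X$ meets every
compact subset of $X$ in a countable set. Let $T$ be the subspace
$(Z\setminus X)\cup Y$ of $Z$, with its topology refined by making the
points of $Y$ isolated. Every open subset of $Z$ containing
$Z\setminus X$ contains all but countably many points of $Y$, so $T$ is a
regular Lindel\"of space. But $\{(y,y):y\in Y\}$ is an uncountable closed
discrete subset of $X\times T$, a contradiction.

In the first four models we conclude by Theorem~\ref{main}. In the
Hechler model $X$ is analytic by Theorem~\ref{main_hechler}. Since
$\hot d=\mathit{cov}(\mathcal M)$ holds there, $\w^\w$ is not
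productively Lindel\"of by a theorem of Moore \cite{Moo}. So $X$ contains
no closed copy of $\w^\w$, and it is $\sigma$-compact by Hurewicz's
theorem.
\hfill $\Box$

\end{document}
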